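\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand \QQ {{\mathbb Q}}
\newcommand \CC {{\mathbb C}}
\newcommand \AF {{\mathbb A}}
\newcommand \Sph {{\mathbb S}}
\newcommand \Gm {{\mathbb G_{\rm m}}}
\newcommand \uno {{\mathbf 1}}
\newcommand \bcC {{\mathscr C}}
\newcommand \bcJ {{\mathscr J}}
\newcommand \bcK {{\mathscr K}}
\newcommand \bcL {{\mathscr L}}
\newcommand \bcP {{\mathscr P}}
\newcommand \bcS {{\mathscr S}}
\newcommand \bcT {{\mathscr T}}
\newcommand \bcW {{\mathscr W}}
\newcommand \cX {{\mathcal X}}
\newcommand \cY {{\mathcal Y}}
\newcommand \Sm {{\rm Sm}}
\newcommand \Sch {{\rm Sch}}
\newcommand \MH {{\bf H}}
\newcommand \MSH {{\bf SH}}
\newcommand \lra {\longrightarrow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\hocolim}{hocolim}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
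\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Symmetric powers and stable motivic equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that geometric symmetric powers of motivic spaces preserve stable motivic equivalences over any Noetherian separated base of finite dimension, with no prime inverted. For this we resolve the symmetric power of a smooth scheme by Weil restrictions along finite flat morphisms, and show that such Weil restrictions preserve stable equivalences. We also determine exactly when categorical symmetric powers preserve a stable equivalence $f$ between flat motivic symmetric spectra: $\Sym^n(f)$ is a stable equivalence for all $n\leq N$ if and only if $N!$ acts invertibly on the cone of $\Sigma^\infty f_0$. These results strengthen the two main theorems of Gorchinskiy and Guletski\u\i\ on symmetric powers.
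\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Dold, a map of $CW$-complexes which is an isomorphism on homology stays so after taking symmetric products. Symmetric products therefore preserve not only homotopy equivalences, but all maps which become equivalences after stabilization. The purpose of this paper is to prove the same for schemes, and to find out how much of it survives for symmetric spectra.

There are two kinds of motivic symmetric powers. The {\it categorical} power $\Sym^n(X)$ is the quotient of the $n$-th power of a presheaf, or of a symmetric spectrum, by the symmetric group. Gorchinskiy and Guletski\u\i\ proved that it preserves $\AF^1$-weak equivalences of motivic spaces, as well as stable equivalences between positively cofibrant motivic spectra, and that the derived functors form $\lambda$-structures, \cite[Theorems A and B]{GG}. The {\it geometric} power $\Sym^n_g$ extends the functor sending a scheme $X$ to the scheme $X^n/\Sigma_n$. Over a field, Voevodsky proved that it preserves $\AF^1$-weak equivalences, \cite{Voev}, and Palacios constructed its $\lambda$-structure, \cite{Pal}. The two kinds of powers are not equivalent, see loc.\,cit.

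Let $B$ be a Noetherian separated scheme of finite Krull dimension. A morphism of motivic spaces over $B$ is a {\it stable equivalence} if it becomes invertible in the stable homotopy category $\MSH(B)$. Our results are the following.

\medskip

\begin{itemize}
\item[]
{\it {\sc Theorem A.} Both categorical and geometric symmetric powers of motivic spaces over $B$ preserve $\AF^1$-weak equivalences, give $\lambda$-structures on the pointed unstable category, and preserve stable equivalences. In particular, if $X\to Y$ is a stable equivalence between smooth quasi-projective $B$-schemes, then so is the morphism of schemes $X^n/\Sigma_n\to Y^n/\Sigma_n$, for every $n$.}
\end{itemize}

\medskip

\begin{itemize}
\item[]
{\it {\sc Theorem B.} Let $f:X\to Y$ be a stable equivalence between flat motivic symmetric spectra over $B$, in the Nisnevich or \'etale topology, and let $N\geq 1$. Then $\Sym^n(f)$ is a stable equivalence for all $n\leq N$ if and only if $N!$ acts invertibly on the cone of $\Sigma^\infty f_0:\Sigma^\infty X_0\to\Sigma^\infty Y_0$. The morphism from the homotopy symmetric power of $X$ to $\Sym^n(X)$ is a stable equivalence for all $n\leq N$ if and only if $N!$ acts invertibly on $\Sigma^\infty X_0$.}
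\end{itemize}

\medskip

The substance of Theorem A is its geometric part, which is stated for the Nisnevich topology. To our knowledge the stable assertion is new already over $\CC$. The proof needs neither resolution of singularities nor the invertibility of $n!$ on $B$. The categorical part is much easier. It follows from Dror Farjoun's description of an orbit space through fixed points, \cite[Chapter 4]{DF}, which Hoyois extended to $\infty$-categories, \cite[\S 2]{Hoy}.

Theorem B of \cite{GG} has been extended to positive flat spectra, and to algebras over operads, by Hornbostel \cite{Horn} and by Pavlov and Scholbach \cite{PS1,PS2}, following Shipley \cite{Shi} in topology. These invariance results concern spectra with $X_0=*$. Our Theorem B replaces positivity by a necessary and sufficient condition. All cofibrant spectra are flat, so it includes the case $X_0=Y_0=*$ treated in \cite{GG}.

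The most obvious further strengthenings are false. Flatness cannot be dropped from Theorem B (Example \ref{nonflat}), and the morphism in Theorem A cannot be replaced by an abstract stable isomorphism of pointed spaces (Example \ref{nodescent}). On the other hand, in characteristic zero the smoothness of $X$ and $Y$ can be dropped, in the cohomological form given in Proposition \ref{singular}. We do not know whether this is possible in positive characteristic.

The argument runs as follows. We first compute the fixed points of all subgroups of $\Sigma_n$ in the $n$-th power of a flat spectrum (Proposition \ref{fixed}). They depend on the spectrum and on its zeroth level. When $n=p$ is prime, the difference between the strict and homotopy powers is $p$-locally a shift of $\Sigma^\infty X_0\wedge B\Sigma_p$. This leads to Theorem B for abstract spectra (Theorem \ref{criterion} and Corollary \ref{theta}).

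For Theorem A we use norms, which Voevodsky introduced in his study of symmetric powers. Bachmann and Hoyois constructed unstable norms along finite locally free morphisms, and stable norms along finite \'etale ones, \cite{BH}. We show that Weil restriction along {\it every} finite locally free morphism preserves stable equivalences (Theorem \ref{weil}). The crux is a purely inseparable extension of fields. We then resolve $X^n/\Sigma_n$, locally in the Nisnevich topology, by Weil restrictions of $X$ along finite free morphisms which do not depend on $X$ (Theorem \ref{resolution}). Together these give Theorem A (Theorem \ref{thmA} and Corollary \ref{lambda}).

\section{Preliminaries on orbits and fixed points}

Let $G$ be a finite group and ${\mathscr O}(G)$ the category of the $G$-sets $G/H$. For a pointed simplicial $G$-set $Z$ put $Z_{hG}=(EG_+\wedge Z)/G$. Homotopy colimits of pointed objects are pointed.

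\begin{lemma}
\label{orbit}
Let $Z$ be a pointed simplicial $G$-set.
\begin{itemize}
\item[(a)] {\rm (Dror Farjoun)} The map $\hocolim_{G/H\in{\mathscr O}(G)^{\rm op}}Z^H\to Z/G$ is a weak equivalence.
\item[(b)] Suppose the stabilizer of every simplex other than the base point has order invertible in a ring $\Lambda\subset\QQ$. Then $Z_{hG}\to Z/G$ becomes a weak equivalence after smashing with the Moore space $M(\Lambda,2)$.
\end{itemize}
\end{lemma}

\begin{proof}
All constructions commute with wedges and with diagonals of bisimplicial sets, so we may assume $Z=(G/K)_+$. In (a), the source is the nerve of the category of orbits over $G/K$, with a base point added, and this category has a terminal object. In (b), the map is $BK_+\to S^0$. It is an isomorphism on homology with coefficients in $\Lambda$, so after smashing it is a homology isomorphism of simply connected spaces.
\end{proof}

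Let $\bcC$ be the category of pointed simplicial presheaves on a small category, with monomorphisms as cofibrations and with section-wise weak equivalences. Put $\Sym^n(X)=X^{\wedge n}/\Sigma_n$.

Recall from \cite{GG} that a {\it $\lambda$-structure} on a pointed monoidal homotopy category consists of endofunctors $\Lambda^n$, with $\Lambda^0=\uno$, $\Lambda^1={\rm Id}$ and $\Lambda^n(*)=*$ for $n>0$, and of towers $\Lambda^nX=L_0\to\dots\to L_n=\Lambda^nY$ with cones $\Lambda^{n-i}X\wedge\Lambda^iZ$, functorial in cofibre sequences $X\to Y\to Z$.

The localization theorems \cite[Theorem 30]{GG} and \cite[Theorem C]{White} contain a hypothesis on the symmetric powers of the morphisms being inverted. For presheaves it is automatic. The implication (i)$\Rightarrow$(ii) below is the argument of \cite{DF} and \cite{Hoy}.

\begin{proposition}
\label{spaces}
For a left Bousfield localization of $\bcC$ the following are equivalent: {\rm (i)} it is a monoidal model category; {\rm (ii)} every $\Sym^n$ preserves its weak equivalences; {\rm (iii)} some $\Sym^n$ with $n\geq 2$ does. In this case symmetric powers give a $\lambda$-structure on its homotopy category.
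\end{proposition}

\begin{proof}
If $H\subset\Sigma_n$ has $c$ orbits on $\{1,\dots,n\}$, then $(X^{\wedge n})^H=X^{\wedge c}$. Hence (i) implies (ii) by Lemma \ref{orbit}(a). Assume (iii). For a weak equivalence $f$ and any $Z$, the morphism $f\wedge Z$ is a wedge summand of $\Sym^n(f\vee Z\vee S^0)$, so it is a weak equivalence. The push-out product axiom follows by the $2$-out-of-$3$ property. Finally, monomorphisms are symmetrizable by \cite[Proposition 55]{GG}, so (ii) gives a $\lambda$-structure by \cite[Corollary 21 and Theorem 22]{GG}.
\end{proof}

We will also need an auxiliary fact about ordinary spectra. Write $C/p$ for the cone of multiplication by $p$ on an object $C$. The space $B\Sigma_p$ is pointed by its vertex.

\begin{lemma}
\label{moore}
Let $p$ be a prime and $C$ an object of a presentable stable $\infty$-category. If $(C\wedge B\Sigma_p)_{(p)}=0$, then $C/p=0$.
\end{lemma}

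\begin{proof}
Let $S$ be the ordinary sphere spectrum and $G=\Sigma_p$. Let $\bcL$ be the localizing subcategory of spectra generated by $\Sigma^\infty BG$ and by $S/\ell$ for all primes $\ell\neq p$. Every object of $\bcL$ annihilates $C_{(p)}$, so it suffices to show that $S/p\in\bcL$.

Let $P$ be the localization functor with kernel $\bcL$. It is exact, and it is lax symmetric monoidal because $\bcL$ is an ideal. So $R=P(S)$ is an $E_\infty$-ring. Give it the trivial $G$-action. The map $R^{hG}\to R$ is an equivalence since $R$ is local, and $R\to R_{hG}$ has its cone in $\bcL$. The composite $R\to R_{hG}\to R^{hG}\to R$, with the norm in the middle, is multiplication by $p!$. Thus $R'=P(R^{tG})$ is the cone of $p!$ on $R$, which is $R/p$ because $R$ is $p$-local.

By \cite[Theorem I.3.1]{NS}, $R^{hG}\to R^{tG}$ is a map of $E_\infty$-rings. So $R'$ is an $E_\infty$-ring in which $p=0$. The free $E_2$-ring with $p=0$ is $H{\mathbb F}_p$ (Hopkins--Mahowald, see \cite[Theorem 4.18]{MNN}), whence $R'$ is a wedge of shifts of $H{\mathbb F}_p$. No such shift is $P$-local, as $\tilde H^*(BG,{\mathbb F}_p)\neq 0$. Since $R'$ is local, it is zero, i.e. $P(S/p)=0$.
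\end{proof}

\section{Fixed points in powers of flat spectra}

Fix an object $T$ of $\bcC$. Let $\otimes$ be the product of symmetric sequences in $\bcC$, let $\Sph=(S^0,T,T^{\wedge 2},\dots)$, and let $\bcS$ be the category of symmetric $T$-spectra, i.e. of $\Sph$-modules. A {\it flat cofibration} is a retract of a transfinite composition of push-outs of morphisms $\Sph\otimes i$, where $i$ is a monomorphism of symmetric sequences. A spectrum $X$ is {\it flat} if $*\to X$ is a flat cofibration. These are the $S$-cofibrant spectra of \cite{HSS}. Projectively cofibrant spectra, and all $\Sigma^\infty A$, are flat. A {\it level equivalence} is a morphism which is a section-wise weak equivalence in each level. The following facts are standard.

\begin{lemma}
\label{flat}
{\rm (a)} Flat cofibrations are monomorphisms and are closed under push-out products.

{\rm (b)} Smashing with a flat spectrum preserves level equivalences. Hence the smash product of flat spectra is the derived one.

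{\rm (c)} Every flat spectrum is a retract of a spectrum $X$ which is the union of flat cofibrations $*=X^{-1}\to X^0\to X^1\to\cdots$ with $X^k/X^{k-1}=\Sph\otimes Y_k$, where $Y_k$ is concentrated in level $k$ and $Y_0=X_0$.
\end{lemma}

\begin{proof}
Each level of $K\otimes L$ is a wedge of objects $K_i\wedge L_j$. So $\otimes$ preserves monomorphisms and level equivalences, and push-out products of monomorphisms are monomorphisms. This gives (a). As $X\wedge(\Sph\otimes i)=X\otimes i$, it also gives (b), by the gluing lemma and induction on cells.

For (c), let $X$ be a cell complex each of whose cells $\Sph\otimes i$ has $i$ concentrated in one level. A cell of level $k$ is attached by a map into level $k$, and it does not change the lower levels. So the cells of level $\leq k$ form a subcomplex $X^k$, and $X^k/X^{k-1}$ has cells of level $k$ only. It has the required form because $\Sph\otimes-$ is fully faithful on sequences concentrated in level $k$, and commutes with colimits.
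\end{proof}

Let $H$ be a subgroup of $\Sigma_n$ with $a=a(H)$ fixed points and $b=b(H)$ non-trivial orbits on $\{1,\dots,n\}$. For a non-trivial orbit $O$, the diagonal of $X_0$ gives a morphism $\Sigma^\infty X_0\to(\Sigma^\infty X_0)^{\wedge O}\to X^{\wedge O}$, invariant under the permutations of $O$. Smashing these morphisms with $a$ copies of $X$, we obtain a natural morphism
$$
\delta_H:X^{\wedge a}\wedge(\Sigma^\infty X_0)^{\wedge b}\lra(X^{\wedge n})^H\;,
$$
where fixed points are taken level-wise.

\begin{proposition}
\label{fixed}
If $X$ is flat, then $\delta_H$ is an isomorphism.
\end{proposition}

\begin{proof}
The assertion can be checked in each section and simplicial degree, where all objects are pointed sets.

Suppose first that $X=\Sph\otimes Y$, so that $X^{\wedge n}=\Sph\otimes Y^{\otimes n}$. Index symmetric sequences by finite sets. A non-base element in level $m$ consists of a decomposition $\{1,\dots,m\}=I_0\sqcup I_1\sqcup\dots\sqcup I_n$ and of non-base elements $t\in T^{\wedge I_0}$ and $y_j\in Y(I_j)$, $1\leq j\leq n$. The group $\Sigma_n$ permutes the pairs $(I_j,y_j)$. So the element is fixed by $H$ if and only if these pairs are constant along the orbits. As the sets $I_j$ are disjoint, this forces $I_j=\emptyset$ and $y_j\in Y_0=X_0$ on every non-trivial orbit. Hence $\delta_H$ is bijective.

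In general we may assume that $X$ is filtered as in Lemma \ref{flat}(c). Put $Y=\bigvee_kY_k$. Let $F_k(X^{\wedge n})$ be the colimit of the products $X^{k_1}\wedge\dots\wedge X^{k_n}$ over $k_1+\dots+k_n\leq k$. The morphism $F_{k-1}\to F_k$ is a push-out of the wedge, over $k_1+\dots+k_n=k$, of the push-out products of the morphisms $X^{k_j-1}\to X^{k_j}$. It is a monomorphism by Lemma \ref{flat}(a). We get an exhaustive equivariant filtration of $X^{\wedge n}$ whose associated graded object is $(\Sph\otimes Y)^{\wedge n}$.

Filter the source of $\delta_H$ by $F_k(X^{\wedge a})\wedge(\Sigma^\infty X_0)^{\wedge b}$. Since $\Sigma^\infty X_0=X^0$, the morphism $\delta_H$ is filtered. For pointed $H$-sets $Z'\subset Z$ one has $(Z/Z')^H=Z^H/Z'^H$. So on graded objects $\delta_H$ induces the corresponding morphism for $\Sph\otimes Y$. The latter is bijective, and therefore so is $\delta_H$.
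\end{proof}

\section{Symmetric powers of flat spectra}

Fix a left Bousfield localization of the projective level model structure on $\bcS$, with respect to a set of morphisms, which is stable and monoidal. Weak equivalences now refer to this localization, and $\bcT$ is its homotopy category. For a flat spectrum $X$ put $\Sym^n_h(X)=(X^{\wedge n})_{h\Sigma_n}$. By Lemma \ref{flat}(b), this functor preserves weak equivalences between flat spectra. Let $K_n(X)$ be the cone of
$$
\theta_{X,n}:\Sym^n_h(X)\lra\Sym^n(X)\;.
$$

\begin{lemma}
\label{formulas}
For flat $X$ and prime $p$ there are natural isomorphisms in $\bcT$
\begin{gather}
\Sym^n(X)\simeq\hocolim_{\Sigma_n/H}\;X^{\wedge a(H)}\wedge(\Sigma^\infty X_0)^{\wedge b(H)}\;,\label{e1}\\
K_n(X)[1/n!]\simeq 0\;,\label{e2}\\
K_p(X)_{(p)}\simeq(\Sigma^\infty X_0\wedge B\Sigma_p)_{(p)}[1]\;.\label{e3}
\end{gather}
\end{lemma}

\begin{proof}
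Apply Lemma \ref{orbit} in each level and section. Part (a) and Proposition \ref{fixed} give \eqref{e1}, and part (b) gives \eqref{e2}.

Let $D=(X^{\wedge p})^{\Sigma_p}\cong\Sigma^\infty X_0$. A subgroup of $\Sigma_p$ of order divisible by $p$ is transitive, so its fixed points are exactly $D$, by Proposition \ref{fixed}. Hence Lemma \ref{orbit}(b) applies to $X^{\wedge p}/D$ with $\Lambda={\mathbb Z}_{(p)}$. Orbits and homotopy orbits both take $D\to X^{\wedge p}\to X^{\wedge p}/D$ to a cofibre sequence. So $K_p(X)$ is $p$-locally the cone of $D\wedge(B\Sigma_p)_+\to D$, which is \eqref{e3}.
\end{proof}

\begin{theorem}
\label{criterion}
Let $f:X\to Y$ be a weak equivalence between flat spectra, let $C$ be the cone of $\Sigma^\infty f_0$ in $\bcT$, and let $N\geq 1$. The following are equivalent:
\begin{itemize}
\item[(i)] $\Sym^n(f)$ is a weak equivalence for all $n\leq N$;
\item[(ii)] $\Sym^p(f)$ is a weak equivalence for all primes $p\leq N$;
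\item[(iii)] $N!$ acts invertibly on $C$.
\end{itemize}
In particular, all symmetric powers of $f$ are weak equivalences if and only if $C$ is rational.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Assume (ii), and let $p\leq N$. As $\Sym^p_h(f)$ is a weak equivalence, so is $K_p(f)$. By \eqref{e3} we get $(C\wedge B\Sigma_p)_{(p)}=0$, and $C/p=0$ by Lemma \ref{moore}. This proves (iii).

Assume (iii). Let $n\leq N$, and let $E$ be the cone of $\Sym^n(f)$. For a prime $p\leq n$, the cones of $f$ and of $\Sigma^\infty f_0$ vanish modulo $p$. Morphisms with this property are closed under derived smash products and homotopy colimits. So $E/p=0$ by \eqref{e1}, and therefore $E=E[1/n!]$. By \eqref{e2}, the latter is the cone of $\Sym^n_h(f)[1/n!]$, which is zero.
\end{proof}

\begin{corollary}
\label{theta}
Let $X$ be flat. Then $\theta_{X,n}$ is a weak equivalence for all $n\leq N$ if and only if $N!$ acts invertibly on $\Sigma^\infty X_0$ in $\bcT$.
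\end{corollary}

\begin{proof}
Necessity follows from \eqref{e3} and Lemma \ref{moore}. Conversely, let $p\leq n\leq N$. By Lemma \ref{orbit}(a), $\theta_{X,n}$ is the homotopy colimit of the morphisms on $H$-fixed points induced by $(E\Sigma_n)_+\wedge X^{\wedge n}\to X^{\wedge n}$. For $H=1$ this morphism is a level equivalence. For $H\neq 1$ its source is trivial, and its target vanishes modulo $p$ because $b(H)>0$. So $K_n(X)/p=0$, and we conclude by \eqref{e2}.
\end{proof}

\section{Weil restriction of stable equivalences}

From now on base schemes are Noetherian, separated and of finite Krull dimension, and we use the language of $\infty$-categories. Let $\Sm/U$ be the category of smooth quasi-projective $U$-schemes. Let $\bcP_\Sigma(U)$ consist of the presheaves of spaces on $\Sm/U$ which send finite disjoint unions to products. It is freely generated by $\Sm/U$ under sifted colimits, and these are computed section-wise, \cite[\S 5.5.8]{HTT}. The motivic homotopy category $\MH(U)$ is a localization of $\bcP_\Sigma(U)$. A morphism $f$ is a stable equivalence if $\Sigma^\infty_+f$ is invertible in $\MSH(U)$. Such morphisms are closed under base change and finite products.

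For a finite locally free morphism $p:F\to U$ define
$$
R_{F/U}:\bcP_\Sigma(F)\to\bcP_\Sigma(U)\;,\qquad R_{F/U}(\cX)(V)=\cX(V\times_UF)\;.
$$
This functor commutes with sifted colimits and products. It takes a smooth quasi-projective scheme to its Weil restriction, which is again smooth and quasi-projective. It commutes with arbitrary base change in $U$, as one checks on schemes. We use the following known results.

\begin{itemize}
\item[(F1)] The pull-backs to the residue fields of $U$ are jointly conservative on $\MSH(U)$, \cite[Proposition B.3]{BH}.
\item[(F2)] The functor $R_{F/U}$ preserves $\AF^1$-weak equivalences. If $p$ is \'etale, there is a functor $p_\otimes:\MSH(F)\to\MSH(U)$ with $p_\otimes\Sigma^\infty_+\simeq\Sigma^\infty_+R_{F/U}$, \cite[\S\S 2--4]{BH}.
\item[(F3)] For a finite morphism $q$, the functor $q_*$ on $\MSH$ satisfies base change and the projection formula. A closed immersion $i$ with open complement $j$ gives a cofibre sequence $j_\sharp\uno\to\uno\to i_*\uno$. If $i$ is surjective, $i^*$ is an equivalence. See \cite{Ayoub} and \cite[\S 2]{CD}.
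\item[(F4)] Consider a symmetric monoidal colimit-preserving functor from $\MH(U)$ to a stable presentably symmetric monoidal $\infty$-category. If the cone of the image of $\Gm\to\AF^1$ is $\otimes$-invertible, the functor factors through $\Sigma^\infty_+$, \cite[Corollary 2.39]{Rob}.
\end{itemize}

\begin{lemma}
\label{nil}
Let $F$ be a finite local scheme over a field $K$, with residue field $L$. For $\cX$ in $\bcP_\Sigma(F)$ there is a natural $\AF^1$-weak equivalence $R_{F/K}(\cX)\to R_{L/K}(\cX_L)$.
\end{lemma}

\begin{proof}
Both sides commute with sifted colimits, so it is enough to treat the restriction morphism for a smooth scheme $X$. Let $F_j\subset F$ be defined by the $j$-th power of the maximal ideal ${\mathfrak m}$. If $V$ is an affine $K$-scheme, an $F$-morphism $x:V\times F_j\to X$ extends to $V\times F_{j+1}$ by smoothness. The extensions form a torsor under ${\rm Hom}(x^*\Omega_{X/F},{\mathcal O}_V\otimes_K{\mathfrak m}^j/{\mathfrak m}^{j+1})$. This is a finite projective ${\mathcal O}(V)$-module, compatible with base change in $V$. Hence $R_{F_{j+1}/K}(X_{F_{j+1}})\to R_{F_j/K}(X_{F_j})$ is a torsor under a vector bundle, and so an $\AF^1$-weak equivalence.
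\end{proof}

\begin{lemma}
\label{insep}
Let $L/K$ be a purely inseparable extension of fields of prime degree $\ell$. Then $R=R_{L/K}$ preserves stable equivalences.
\end{lemma}

\begin{proof}
We construct two jointly conservative functors on $\MSH(K)$, and test against each of them.

Let $q:\Spec L\to\Spec K$, and let $I$ be the fibre of $\uno\to q_*\uno$ in $\MSH(K)$. The diagonal of $F=\Spec(L\otimes_KL)$ is a surjective closed immersion. By (F3), pull-back along either projection $F\to\Spec L$ is then an equivalence, and base change gives $q^*I=0$; compare \cite{EK}. Let $\bcJ$ be the localizing ideal of all $E$ with $E\wedge I=0$, and let
$$
\rho:\MSH(K)\lra\MSH(K)/\bcJ
$$
be the quotient functor. It is symmetric monoidal and preserves colimits. For $E$ in $\bcJ$ the projection formula gives $E\simeq q_*q^*E$. So $q^*$ and $\rho$ are jointly conservative.

Let $f$ be a stable equivalence over $L$. The base change of $R(f)$ to $L$ is $R_{F/L}(f_F)$, which is $\AF^1$-weakly equivalent to $f$ by Lemma \ref{nil}. So $q^*\Sigma^\infty_+R(f)$ is invertible.

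It remains to show that $\rho\Sigma^\infty_+R$ satisfies the assumptions of (F4). For every $K$-scheme $V$ the projection $V_L\to V$ is a homeomorphism. Hence $R$ preserves finite disjoint unions of schemes, and so all colimits in $\bcP_\Sigma(L)$. By (F2) it induces a functor $\MH(L)\to\MH(K)$ preserving colimits and finite products.

We have $R(\AF^1)=\AF^\ell$, and $R(\Gm)$ is open in $W=\AF^\ell\smallsetminus 0$. Let $i:Z\to W$ be its closed complement and $w:W\to\Spec K$ the structural morphism. A point of $Z$ with residue field $\kappa$ gives an element of $\kappa\otimes_KL$ which is neither zero nor invertible. Writing $L=K[x]/(x^\ell-t)$, we see that $x^\ell-t$ is reducible over $\kappa$. So it has a root there, and $L$ embeds into $\kappa$ over $K$. Since $q^*I=0$, we obtain $i^*w^*I=0$ by (F1). The cone of $\Sigma^\infty_+R(\Gm)\to\Sigma^\infty_+W$ is $w_\sharp i_*\uno$, and the projection formulas give
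$$
(w_\sharp i_*\uno)\wedge I\simeq w_\sharp i_*(i^*w^*I)=0\;.
$$
So $\rho$ kills this cone. The cone of $\rho\Sigma^\infty_+R(\Gm)\to\rho\Sigma^\infty_+R(\AF^1)$ is therefore $\rho\Sigma^\infty(\AF^\ell/W)$, which is invertible. By (F4), $\rho\Sigma^\infty_+R$ factors through $\MSH(L)$, and so it inverts $f$.
\end{proof}

\begin{theorem}
\label{weil}
For every finite locally free morphism $F\to U$, the functor $R_{F/U}$ preserves stable equivalences.
\end{theorem}

\begin{proof}
By (F1) and base change we may assume that $U$ is the spectrum of a field $K$. The functor $R_{F/K}$ is the product of the Weil restrictions along the components of $F$, so we may assume that $F$ is local. By Lemma \ref{nil} we may assume that $F$ is the spectrum of a field. A finite extension of fields is a separable extension followed by purely inseparable extensions of prime degree, and Weil restrictions compose. Now apply (F2) and Lemma \ref{insep}.
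\end{proof}

\section{A resolution of geometric symmetric powers}

Fix $n\geq 1$. For a flat quasi-projective $U$-scheme $X$, let $S^n(X)$ be the quotient of the $n$-th power of $X$ over $U$ by $\Sigma_n$. It is separated and of finite type over $U$.

We use the algebras of divided powers $\Gamma^n(C)=\Gamma^n_A(C)$ of commutative $A$-algebras $C$, see \cite[\S 5.5]{Del} and \cite[\S 1]{Rydh}. The functor $\Gamma^n$ commutes with base change and preserves surjections. There is a natural homomorphism $\Gamma^n(C)\to(C^{\otimes n})^{\Sigma_n}$, which is an isomorphism if $C$ is flat. In particular, $S^n$ of flat schemes commutes with base change.

In the next three statements $A$ is a Noetherian Henselian local ring. The first one is a case of the finiteness of the support of a family of zero-cycles, studied in \cite{Rydh}. We give a direct proof.

\begin{lemma}
\label{support}
Let $C$ be a smooth $A$-algebra. Every $A$-algebra homomorphism $z:\Gamma^n(C)\to A$ factors through $\Gamma^n(Q)$ for some quotient $Q$ of $C$ which is finite over $A$.
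\end{lemma}

\begin{proof}
The algebra $D=\Gamma^n(C)=(C^{\otimes n})^{\Sigma_n}$ is of finite type over $A$, and $C^{\otimes n}$ is finite over $D$. Let ${\mathfrak a}=\ker z$. By the Artin--Rees lemma, $D\cap{\mathfrak a}^mC^{\otimes n}\subset{\mathfrak a}$ for some $m$. Since $D/{\mathfrak a}=A$, the algebra $E=C^{\otimes n}/{\mathfrak a}^mC^{\otimes n}$ is finite over $A$. Let $Q$ be the image of the homomorphism $C\to E^n$ given by the $n$ coprojections. Then $Q$ is finite, and $C^{\otimes n}\to E$ factors through $Q^{\otimes n}$. An element in the kernel of the surjection $D\to\Gamma^n(Q)$ vanishes in $Q^{\otimes n}$, hence in $E$, and so it lies in ${\mathfrak a}$.
\end{proof}

\begin{lemma}
\label{lift}
Let $C$ be a smooth and $Q$ a finite $A$-algebra. Every homomorphism $C\to Q$ factors as $C\to P\to Q$, where $P$ is a finite free $A$-algebra and $P\to Q$ is surjective.
\end{lemma}

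\begin{proof}
Choose a surjection onto $Q$ from $A[t_1,\dots,t_r]/(g_1(t_1),\dots,g_r(t_r))$, with monic $g_j$. This algebra is a finite product of Henselian local rings, each free over $A$. Let $P$ be the product of the factors which do not map to zero. By smoothness, $C\to Q$ lifts to an \'etale neighbourhood of $\Spec Q$ in $\Spec P$, \cite[Tag 07M7]{Stacks}. As $\Spec Q$ contains all closed points and the factors are Henselian, this neighbourhood has a section extending the given one over $\Spec Q$.
\end{proof}

A {\it weighted scheme} over $U$ is a pair $(F,w)$, where $F$ is finite and free over $U$ and $w$ is a section of $S^n(F)\to U$. A morphism $(F,w)\to(F',w')$ is a $U$-morphism $g:F\to F'$ with $S^n(g)\circ w=w'$.

\begin{proposition}
\label{filtered}
Let $X$ be a smooth quasi-projective $A$-scheme and $z\in S^n(X)(A)$. Let $\bcK_z(X)$ be the category of weighted schemes $(F,w)$ over $A$ equipped with a morphism $\varphi:F\to X$ such that $S^n(\varphi)\circ w=z$. Then $\bcK_z(X)$ is filtered.
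\end{proposition}

\begin{proof}
Any finite subset of $X$ lies in an affine open subscheme. As $A$ is local, $z$ lies in $S^n(V)(A)$ for some affine open $V\subset X$. As each $F$ is semi-local, any finite set of objects lies in a full subcategory $\bcK_z(V)$ with $V$ affine. So we may assume $X=\Spec C$.

We show that the opposite category is cofiltered. Its objects are triples $(P,w,\varphi)$, with $P$ finite free, $w:\Gamma^n(P)\to A$, $\varphi:C\to P$ and $w\circ\Gamma^n(\varphi)=z$. Call a finite quotient $Q$ of $C$ {\it admissible} if $z$ factors through a homomorphism $z_Q:\Gamma^n(Q)\to A$. Such a $z_Q$ is unique, because $\Gamma^n(C)\to\Gamma^n(Q)$ is surjective. Lemma \ref{lift} gives a factorization $C\to P\stackrel{\pi}{\to}Q$, and hence an object $P_Q$ with weight $z_Q\circ\Gamma^n(\pi)$.

Suppose $(P',w',\varphi')$ is an object and $\varphi'$ factors through a finite quotient $Q$ of $C$, by means of $\iota:Q\to P'$. Then $Q$ is admissible, with $z_Q=w'\circ\Gamma^n(\iota)$. Therefore $\iota\pi$ is a morphism from $P_Q$ to $(P',w',\varphi')$.

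The category is non-empty by Lemma \ref{support}. Given two objects $P_1$ and $P_2$, let $Q$ be the image of $C$ in $P_1\times P_2$. It is finite since $A$ is Noetherian, and $P_Q$ maps to both objects. Two morphisms $P_1\rightrightarrows P_2$ agree on the image $Q$ of $C$ in $P_1$, so they are equalized by $P_Q\to P_1$.
\end{proof}

Let $\Sch/B$ be the category of separated $B$-schemes of finite type. For $U$ in $\Sch/B$, let $\bcW(U)$ be the category of weighted schemes over $U$ whose algebra has underlying module equal to ${\mathcal O}_U^r$ for some specified $r\geq 1$. This is a presheaf of small categories.

Chains $(F_0,w_0)\to\dots\to(F_j,w_j)$ in $\bcW(U)$ with given ranks ${\bf r}=(r_0,\dots,r_j)$ are represented by a scheme $M_{\bf r}$, affine and of finite type over $B$. Indeed, the algebra structures and the morphisms are given by finitely many coefficients subject to polynomial equations, the weight $w_0$ is a section of a finite scheme, and $w_0$ determines the other weights. Let $F_{\bf r}\to M_{\bf r}$ be the last member of the universal chain.

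\begin{theorem}
\label{resolution}
For $X$ in $\Sm/B$ there is a simplicial presheaf $N(X)$ on $\Sch/B$ with terms
$$
N_j(X)=\coprod_{{\bf r}=(r_0,\dots,r_j)}R_{F_{\bf r}/M_{\bf r}}(X\times_BF_{\bf r})\;,
$$
and a Nisnevich local equivalence $N(X)\to S^n(X)$. Both are functorial in $X$.
\end{theorem}

\begin{proof}
Let $N(X)(U)$ be the nerve of the category of triples $(F,w,\varphi)$, where $(F,w)$ is in $\bcW(U)$ and $\varphi:F\to X$ is a $B$-morphism. A $j$-simplex is a chain in $\bcW(U)$ together with a morphism from its last member to $X$. This gives the formula for $N_j(X)$. The augmentation sends a triple to $S^n(\varphi)\circ w$.

Since our schemes are Noetherian of finite dimension, Nisnevich local equivalences are detected on the Henselizations $A$ of their local rings. All schemes involved are of finite type, so the stalks are given by $A$-points. The fibre of $N(X)(A)\to S^n(X)(A)$ over $z$ is the nerve of a category equivalent to $\bcK_z(X_A)$. It is contractible by Proposition \ref{filtered}.
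\end{proof}

\section{Symmetric powers in the motivic homotopy theory over a base}

Let $\underline\MH(B)$ and $\underline\MSH(B)$ be the unstable and stable motivic homotopy categories built from $\Sch/B$ with the Nisnevich topology. Restriction of presheaves to $\Sm/B$ commutes with colimits and products, and preserves $\AF^1$, $\Gm$ and stalk-wise equivalences. So it induces functors $\underline\MH(B)\to\MH(B)$ and $\underline\MSH(B)\to\MSH(B)$ commuting with $\Sigma^\infty_+$. In this way a singular scheme defines an object of $\MH(B)$, as in the appendix to \cite{GG}.

Following \cite{Voev}, define the {\it geometric symmetric power} $\Sym^n_g$ as the extension of $X\mapsto S^n(X)$ by sifted colimits. It is a functor from $\bcP_\Sigma(B)$ to presheaves on $\Sch/B$.

\begin{theorem}
\label{thmA}
Let $f$ be a morphism in $\bcP_\Sigma(B)$. If $f$ is an $\AF^1$-weak equivalence, then $\Sym^n_g(f)$ is invertible in $\underline\MH(B)$, and so in $\MH(B)$. If $f$ is a stable equivalence, then $\Sigma^\infty_+\Sym^n_g(f)$ is invertible in $\underline\MSH(B)$, and so in $\MSH(B)$.
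\end{theorem}

\begin{proof}
For $u:M\to B$ in $\Sch/B$, the forgetful functor $\Sm/M\to\Sch/B$ preserves Nisnevich squares and commutes with taking products with smooth $B$-schemes. It therefore extends to a colimit-preserving $\MH(B)$-linear functor $u_\sharp:\MH(M)\to\underline\MH(B)$. Passing to pointed objects and inverting the motivic sphere, we obtain a functor $\MSH(M)\to\underline\MSH(B)$. Thus $u_\sharp$ preserves stable equivalences.

Let $u_{\bf r}:M_{\bf r}\to B$ be the structural morphisms. Extending Theorem \ref{resolution} by sifted colimits, we get an equivalence in $\underline\MH(B)$, natural in $\cX\in\bcP_\Sigma(B)$,
$$
\Sym^n_g(\cX)\simeq\hocolim_{[j]\in\Delta^{\rm op}}\ \coprod_{{\bf r}=(r_0,\dots,r_j)}(u_{\bf r})_\sharp R_{F_{\bf r}/M_{\bf r}}(\cX_{F_{\bf r}})\;.
$$
Each summand preserves $\AF^1$-weak equivalences by (F2), and stable equivalences by Theorem \ref{weil}. Both classes are closed under colimits.
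\end{proof}

For a pointed $\cX$, let $\widetilde\Sym{}^n_g(\cX)$ be the cofibre in $\MH(B)$ of the morphism $\Sym^{n-1}_g(\cX)\to\Sym^n_g(\cX)$ which adds the base point. Put $\widetilde\Sym{}^0_g=\uno$.

\begin{corollary}
\label{lambda}
The functors $\widetilde\Sym{}^n_g$ form a $\lambda$-structure on the pointed category $\MH_*(B)$, and they preserve stable equivalences.
\end{corollary}

\begin{proof}
They preserve both kinds of equivalences by Theorem \ref{thmA}. They commute with sifted colimits in $\bcP_\Sigma(B)_*$ and take $X_+$ to $S^n(X)_+$. The towers are constructed as over a field, \cite{Voev,Pal}. The category of arrows in $\bcP_\Sigma(B)_*$ is freely generated under sifted colimits by the coprojections $X_+\to(X\sqcup Z)_+$, since these are the finite sums of its compact projective generators ${\rm id}_{X_+}$ and $*\to Z_+$. For a coprojection put
$$
L_i=\Big(\coprod_{j\leq i}S^{n-j}(X)\times_BS^j(Z)\Big)_+\subset S^n(X\sqcup Z)_+\;.
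$$
A morphism of coprojections cannot increase the number of points outside $X$, so this filtration is functorial. Its quotients are $S^{n-i}(X)_+\wedge S^i(Z)_+$, naturally in the coprojection. Extend by sifted colimits and restrict to arrows in $\MH_*(B)$.
\end{proof}

For $E$ in $\MSH(B)$ and $Z$ in $\Sch/B$, let $E(Z)$ be the spectrum of maps $\uno\to E_Z$ in $\MSH(Z)$. This cohomology theory is $\AF^1$-invariant, satisfies Nisnevich descent and is delooped by the Tate twists of $E$. So it is represented in $\underline\MSH(B)$. By Theorem \ref{thmA}, a stable equivalence $X\to Y$ in $\Sm/B$ induces equivalences $E(S^nY)\simeq E(S^nX)$ for all $E$ and $n$.

Now let $\bcC$ be the category of pointed simplicial presheaves on smooth $B$-schemes, and let $T=S^1\wedge\Gm$. The Nisnevich and \'etale motivic stable model structures on $\bcS$, as in \cite{GG}, are stable monoidal localizations of the level structure. So Theorem \ref{criterion} and Corollary \ref{theta} specialize to Theorem B.

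Proposition \ref{spaces} gives the unstable categorical assertions of Theorem A, which are those of \cite{GG}. If $g$ is a stable equivalence of pointed motivic spaces, Theorem B applies to $\Sigma^\infty g$ with $C=0$. Since $\Sym^n$ commutes with $\Sigma^\infty$, the morphism $\Sym^n(g)$ is a stable equivalence. The unpointed case follows by adding a base point. This completes the proof of Theorem A.

\begin{example}
\label{nonflat}
Theorem B fails without flatness, even when the zeroth levels are trivial. Suppose that $2$ is not invertible in $\bcT$, as is the case over $\CC$. Let $\Sph^+\subset\Sph$ be obtained by replacing the zeroth level by a point, and let $F_1(T)$ be the free spectrum on $T$ in level one. A morphism which is an isomorphism in all large levels is a stable equivalence, \cite[Remark 47]{GG}. So both morphisms $F_1(T)\to\Sph^+\to\Sph$ are stable equivalences.

The level $m$ of $\Sph^+\wedge\Sph^+$ is the colimit of the constant diagram $T^{\wedge m}$ over the poset of non-empty proper subsets of $\{1,\dots,m\}$. This poset is connected for $m\geq 3$. Hence $\Sym^2(\Sph^+)\to\Sym^2(\Sph)=\Sph$ is a stable equivalence. By Theorem \ref{criterion}, $\Sym^2(F_1(T))\to\Sym^2(\Sph)$ is not one. So $\Sym^2$ does not preserve the stable equivalence $F_1(T)\to\Sph^+$.
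\end{example}

\begin{example}
\label{nodescent}
Neither kind of symmetric power of pointed spaces descends along $\Sigma^\infty$. Take $B=\Spec\CC$ and the constant spaces $S^2_+$ and $S^0\vee S^2$, whose suspension spectra are isomorphic. On constant spaces the categorical and geometric powers agree. The two symmetric squares are $\CC P^2_+$ and $S^0\vee S^2\vee S^4$. After Betti realization they are stably distinguished by the operation ${\rm Sq}^2$.
\end{example}

\section{Appendix: singular varieties in characteristic zero}

\begin{proposition}
\label{singular}
Let $k$ be a field of characteristic zero and $f:X\to Y$ a morphism of quasi-projective $k$-schemes. If $E(f)$ is an equivalence for every $E$ in $\MSH(k)$, then so is $E(S^nf)$, for all $E$ and $n$.
\end{proposition}

\begin{proof}
Let $\cX$ and $\cY$ be the presheaves on $\Sm/k$ represented by $X$ and $Y$. We claim that the canonical morphism $\Sym^n_g(\cX)\to S^n(X)$ is an equivalence on stalks at every Henselian valuation ring $V$ over $k$.

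Grant this. These stalks form a conservative family for the cdh topology, \cite{GK}. The theories $E(-)$ satisfy cdh descent, \cite{Cis}, which is the same as hyperdescent, \cite{Voev2}. So they invert the above morphism. The case $n=1$ then shows that $\cX\to\cY$ is a stable equivalence, and the proposition follows from Theorem \ref{thmA}.

To prove the claim, let $K$ be the fraction field of $V$. Let $\bcW_K$ be the category of pairs $(\Spec L,w)$, where $L$ is a finite \'etale $K$-algebra and $w$ is an effective zero-cycle of degree $n$ whose support is all of $\Spec L$. Morphisms are required to push cycles forward to cycles. The integral closure $V_L$ of $V$ in $L$ is a finite product of valuation rings. We first show that, for every quasi-projective $k$-scheme $Z$, push-forward of cycles gives an equivalence
\begin{equation}
\label{val}
\hocolim_{(\Spec L,w)\in\bcW_K^{\rm op}}Z(V_L)\simeq S^n(Z)(V)\;.
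\end{equation}

As $K$ is perfect, $S^n(Z)(K)$ is the set of effective zero-cycles $z$ of degree $n$ on $Z_K$. For finite field extensions $K\subset L\subset L'$, an $L$-point of a separated scheme extends to $V_L$ if and only if it extends to $V_{L'}$, because $V_{L'}$ is local and $V_{L'}\cap L=V_L$. Take $L'$ splitting $z$, and apply the valuative criterion to the finite morphism $Z^n\to S^n(Z)$. We find that $z$ lies in $S^n(Z)(V)$ if and only if its support $\Spec L\to Z$ extends to $V_L$. Consider the category of triples $(\Spec L,w,\varphi)$ with $\varphi\in Z(V_L)$ and $\varphi_*w=z$. It is empty if $z\notin S^n(Z)(V)$, and otherwise the support of $z$ is a terminal object in it. This proves \eqref{val}.

By local uniformization, \cite{Zar}, each $V_L$ is a filtered colimit of smooth $k$-algebras. So any presheaf on $\Sm/k$ can be evaluated at $V_L$, this evaluation commutes with colimits, and $\cX(V_L)=X(V_L)$. Applying \eqref{val} to smooth schemes and extending by sifted colimits, we identify $\Sym^n_g(\cX)(V)$ with $\hocolim X(V_L)$. By \eqref{val} for $Z=X$, the latter is $S^n(X)(V)$.
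\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Ayoub} J. Ayoub, Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique I, II, Ast\'erisque 314, 315 (2007).
\bibitem{BH} T. Bachmann, M. Hoyois, Norms in motivic homotopy theory, Ast\'erisque 425 (2021).
\bibitem{Cis} D.-C. Cisinski, Descente par \'eclatements en $K$-th\'eorie invariante par homotopie, Ann. of Math. 177 (2013).
\bibitem{CD} D.-C. Cisinski, F. D\'eglise, Triangulated categories of mixed motives, Springer, 2019.
\bibitem{Del} P. Deligne, Cohomologie \`a supports propres, SGA 4, Expos\'e XVII.
\bibitem{DF} E. Dror Farjoun, Cellular spaces, null spaces and homotopy localization, Lecture Notes in Math. 1622, 1996.
\bibitem{EK} E. Elmanto, A. Khan, Perfection in motivic homotopy theory, Proc. London Math. Soc. 120 (2020).
\bibitem{GK} O. Gabber, S. Kelly, Points in algebraic geometry, J. Pure Appl. Algebra 219 (2015).
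\bibitem{GG} S. Gorchinskiy, V. Guletski\u\i, Symmetric powers in abstract homotopy categories, arXiv:0907.0730. Numbering refers to the version of March 2014.
\bibitem{Horn} J. Hornbostel, Preorientations of the derived motivic multiplicative group, Algebr. Geom. Topol. 13 (2013).
\bibitem{HSS} M. Hovey, B. Shipley, J. Smith, Symmetric spectra, J. Amer. Math. Soc. 13 (2000).
\bibitem{Hoy} M. Hoyois, The \'etale symmetric K\"unneth theorem, arXiv:1810.00351.
\bibitem{HTT} J. Lurie, Higher topos theory, Ann. of Math. Studies 170, 2009.
\bibitem{MNN} A. Mathew, N. Naumann, J. Noel, On a nilpotence conjecture of J.\,P. May, J. Topol. 8 (2015).
\bibitem{NS} T. Nikolaus, P. Scholze, On topological cyclic homology, Acta Math. 221 (2018).
\bibitem{Pal} J. Palacios Baldeon, Geometric symmetric powers in the motivic homotopy category, arXiv:1411.3279.
\bibitem{PS1} D. Pavlov, J. Scholbach, Homotopy theory of symmetric powers, arXiv:1510.04969.
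\bibitem{PS2} D. Pavlov, J. Scholbach, Symmetric operads in abstract symmetric spectra, arXiv:1410.5699.
\bibitem{Rob} M. Robalo, $K$-theory and the bridge from motives to noncommutative motives, Adv. Math. 269 (2015).
\bibitem{Rydh} D. Rydh, Families of zero-cycles and divided powers: I. Representability, arXiv:0803.0618.
\bibitem{Shi} B. Shipley, A convenient model category for commutative ring spectra, Contemp. Math. 346 (2004).
\bibitem{Stacks} The Stacks Project, \texttt{stacks.math.columbia.edu}.
\bibitem{Voev} V. Voevodsky, Motivic Eilenberg--MacLane spaces, Publ. Math. IH\'ES 112 (2010).
\bibitem{Voev2} V. Voevodsky, Unstable motivic homotopy categories in Nisnevich and cdh-topologies, J. Pure Appl. Algebra 214 (2010).
\bibitem{White} D. White, Monoidal Bousfield localizations and algebras over operads, arXiv:1404.5197.
\bibitem{Zar} O. Zariski, Local uniformization on algebraic varieties, Ann. of Math. 41 (1940).
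\end{thebibliography}

\end{document}
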